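\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\approx}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\m}{\mathbf}
\newcommand{\cls}{\mathsf}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}{\m{Z}_{\max}}
\newcommand{\one}{\mathbf{1}}

\title[Axiomatic rank and inverse elimination]{Axiomatic rank and inverse elimination\\ for idempotent semifields}
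\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12K10, 16Y60, 03C05, 06F15}

\begin{document}

\begin{abstract}
Metcalfe and Santschi showed that no non-trivial class of idempotent semifields is finitely based. We prove that (i) no such class has a basis in finitely many variables; (ii) this remains true relative to the theory of all idempotent semifields, unless the class has exactly that theory; (iii) the equational theories of classes of idempotent semifields form a lattice dual to the lattice of all varieties of lattice-ordered groups; and (iv) the theory of every non-trivial class is co-NP-hard. We also solve the finite basis problem for the inverse-free reducts of an arbitrary class of lattice-ordered groups, and show that deciding whether finitely many strict inequalities hold in some right order on the free monoid of rank two is NP-complete.
\end{abstract}

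\maketitle

\section{Introduction}\label{s:intro}

An \emph{idempotent semiring} $\tuple{S,\jn,\cdot,\e}$ is a monoid $\tuple{S,\cdot,\e}$ equipped with a semilattice operation $\jn$ over which multiplication distributes on both sides. It is an \emph{idempotent semifield} when the monoid is a group. The basic example is the max-plus semifield $\Zm:=\tuple{\Z,\max,+,0}$. Adding the group inverse and the meet $a\mt b:=(a^{-1}\jn b^{-1})^{-1}$ turns an idempotent semifield into a \emph{lattice-ordered group} (\emph{$\ell$-group}), and every $\ell$-group arises in this way. Adding only the meet gives a \emph{distributive $\ell$-monoid}, that is, a monoid with a distributive lattice order such that multiplication distributes over both lattice operations.

Metcalfe and Santschi~\cite{MS25} proved three theorems on these structures: a non-trivial class of idempotent semifields is never finitely based, classes of idempotent semifields have continuum-many equational theories, and the theory of the class of all of them is co-NP-complete. The purpose of this paper is to strengthen each of these theorems.

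We first fix some terminology. Let $\lang_m$, $\lang_s$, $\lang_d$, and $\lang_\ell$ be the signatures of monoids, idempotent semirings, distributive $\ell$-monoids, and $\ell$-groups. Let $\cls{ISF}$ be the class of idempotent semifields and $\cls{LG}$ the variety of $\ell$-groups. For $\cls{K}\subseteq\cls{ISF}$, the classes of expansions of its members to $\lang_d$ and $\lang_\ell$ are denoted by $\cls{K}^d$ and $\cls{K}^\ell$. A class $\cls{K}$ is \emph{non-trivial} if some member has at least two elements. We write $\Eq(\cls{K})$ for the set of equations satisfied by $\cls{K}$, and $\Eq_k(\cls{K})$ for the set of those with at most $k$ variables. A \emph{basis} is a subset of $\Eq(\cls{K})$ that implies all of $\Eq(\cls{K})$, and $\cls{K}$ has \emph{finite axiomatic rank} if $\Eq_k(\cls{K})$ is a basis for some $k$. Every finitely based class has finite axiomatic rank. The \emph{inequation} $s\le t$ stands for $s\jn t\eq t$.

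In Section~\ref{s:rank}, we consider the axiomatic rank. The algebras used in~\cite{MS25} to refute finite bases already fail one-variable equations of $\cls{ISF}$, so they do not exclude an infinite basis in a few variables. We exclude this in a strong form.

\begin{mthm}\label{t:rank}
Let $\cls{K}$ be a non-trivial class of idempotent semifields and let $k\ge1$. There are continuum-many varieties of idempotent semirings that contain $\cls{K}$ and satisfy $\Eq_k(\cls{K})$. In particular, $\cls{K}$ does not have finite axiomatic rank.
\end{mthm}

For commutative max-plus algebras, the failure of finite axiomatic rank goes back to Aceto, \'Esik, and Ing\'olfsd\'ottir~\cite{AEI03a,AEI03b}, whose convex-geometric view of equations we adopt. Results of this kind have recently been obtained by Jiao and Yue~\cite{JY26} for matrices over the non-negative max-plus algebra, and by Zhou and Gao~\cite{ZG26} for subvarieties of the non-negative min-plus variety. For Theorem~\ref{t:rank}, the separating equations must hold in all $\ell$-groups.

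In Section~\ref{s:relative}, we show that the obstruction persists when all the equations of $\cls{ISF}$ are available as axioms. The same construction settles the finite basis problem in the signature $\lang_d$. In that signature, the two extreme cases were known: $\cls{ISF}^d$ is finitely based, by Colacito, Galatos, Metcalfe, and Santschi~\cite{CGMS22}, while the class of its commutative members is not, by Repnitski\u{\i}~\cite{Rep83}.

\begin{mthm}\label{t:relative}
Let $\cls{K}$ be a non-trivial class of idempotent semifields.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Eq(\cls{K})\neq\Eq(\cls{ISF})$, then the varieties in Theorem~\ref{t:rank} can be chosen to satisfy $\Eq(\cls{ISF})$. In particular, $\Eq(\cls{ISF})\cup\Eq_k(\cls{K})$ is not a basis for $\Eq(\cls{K})$ for any $k$.
\item The following are equivalent: $\cls{K}^d$ is finitely based; $\cls{K}^d$ has finite axiomatic rank; $\cls{K}^\ell$ generates the variety $\cls{LG}$.
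\end{enumerate}
\end{mthm}

In Section~\ref{s:lattice}, we identify the ordered set of all equational theories of classes of idempotent semifields. Inverses were eliminated from equations in~\cite{CGMS22} for $\cls{LG}$, and in~\cite{MS25} for varieties of representable $\ell$-groups defined by group equations, in both cases by a density argument. We give a different elimination procedure that applies to every proper variety.

\begin{mthm}\label{t:lattice}
Every variety of $\ell$-groups is defined relative to $\cls{LG}$ by $\lang_s$-equations. Hence sending a variety of $\ell$-groups to the equational theory of its semiring reducts is an order anti-isomorphism from the lattice of varieties of $\ell$-groups onto the set of equational theories of classes of idempotent semifields.
\end{mthm}

In Section~\ref{s:complexity}, we extend the complexity result of~\cite{MS25} in two directions.

\begin{mthm}\label{t:complexity}
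\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every non-trivial class $\cls{K}$ of idempotent semifields, $\Eq(\cls{K})$ is co-NP-hard and polynomial-time many-one equivalent to $\Eq(\cls{K}^\ell)$.
\item The two-variable theory $\Eq_2(\cls{ISF})$ is co-NP-complete.
\end{enumerate}
\end{mthm}

The proof of (b) also determines the complexity of a problem about right orders on free monoids of finite rank that was left open in~\cite[Section~4]{MS25}. Finally, Section~\ref{s:related} treats the signatures obtained by dropping $\e$ or adding a zero.

\section{The axiomatic rank}\label{s:rank}

Following~\cite{MS25}, we call an inequation $s\le t_1\jn\cdots\jn t_r$ \emph{simple} if $s,t_1,\dots,t_r$ are $\lang_m$-terms. For an $\lang_m$-term $s$, let $\bar s$ be the vector that counts the occurrences of each variable in $s$.

\begin{remark}\label{r:basic}
We use three standard observations.
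\begin{enumerate}[label=(\roman*)]
\item Over idempotent semirings, each $\lang_s$-equation is equivalent to finitely many simple inequations with no new variables.
\item If $\Zm\models s\le t_1\jn\cdots\jn t_r$, then $\bar s$ lies in the convex hull of $\bar t_1,\dots,\bar t_r$. Otherwise, a strictly separating linear form, which may be taken to have integer coefficients, gives a falsifying assignment.
\item The powers of an element $a>\e$ form a copy of the $\ell$-group of integers. So for non-trivial $\cls{K}\subseteq\cls{ISF}$, we have $\Eq(\cls{K})\subseteq\Eq(\Zm)$ and $\Eq(\cls{K}^d)\subseteq\Eq(\Zm^d)$.
\end{enumerate}
\end{remark}

For $n\ge1$, consider the simple inequation
\[
\eta_n:\qquad x_1\cdots x_n\le\e\jn\bigvee_{i=1}^n x_1\cdots x_nx_i .
\]
(The join of the terms $x_1\cdots x_nx_i$ appears, for another purpose, in~\cite{ZG26}.)

\begin{lemma}\label{l:eta}
Every idempotent semifield satisfies $\eta_n$.
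\end{lemma}
\begin{proof}
In any $\ell$-group, $\e\le a\jn bc$ implies $\e\le a\jn b\jn c$~\cite[Lemma~3.3]{GM16}. Let $w:=x_1\cdots x_n$. From $\e\le w^{-1}\jn w$, we therefore obtain $\e\le w^{-1}\jn x_1\jn\cdots\jn x_n$. Multiplying by $w$ on the left gives $\eta_n$.
\end{proof}

Let $\delta_1,\dots,\delta_n$ be the unit vectors of $\N^n$, where $\N=\{0,1,\dots\}$, and let $\one$ be their sum. Put $v_0:=0$, $v_i:=\one+\delta_i$ for $1\le i\le n$, and $V:=\{v_0,\dots,v_n\}$. These points are affinely independent, and their barycentre is $\one$.

\begin{lemma}\label{l:simplex}
Let $X,Y\subseteq\N^n$ each have at least two elements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X+Y\not\subseteq V$, and $d+X\subseteq V$ for at most one vector $d$.
\item The only integer point of the convex hull of $V$ outside $V$ is $\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
By affine independence, a non-zero vector is the difference of at most one ordered pair of elements of $V$. If either claim in (i) failed, then $a-a'$, for distinct $a,a'\in X$, would be the difference of two such pairs.

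For (ii), the $i$th coordinate of a convex combination $\sum_{j=0}^n\mu_jv_j$ is $1-\mu_0+\mu_i$. So the point is integral only if the $\mu_j$ differ by integers. Then either one of them is $1$, or all of them are equal.
\end{proof}

The non-empty finite subsets of $\N^n$ form a commutative idempotent semiring $\m{P}_n$, with union as join, $X+Y$ as product, and $\{0\}$ as neutral element. Define
\[
\rho(X):=\{c\in\N^n\mid c+X\subseteq V\}.
\]
We have $\rho(X\cup Y)=\rho(X)\cap\rho(Y)$ and $\rho(X+Y)=\{c\in\N^n\mid c+Y\subseteq\rho(X)\}$, so the kernel of $\rho$ is a congruence. Let $\m{A}_n$ be the quotient. It is finite, as $\rho(X)\subseteq\{0,1,2\}^n$, and its order is given by $[X]\le[Y]\iff\rho(Y)\subseteq\rho(X)$. This is a syntactic semiring in the sense of Pol\'ak~\cite{Pol01}. The same construction is applied to divisor-closed sets of monomials in~\cite{JY26}, where independent families of equations indexed by primes are also used.

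\begin{lemma}\label{l:blocks}
Let $\eps=(s\le t_1\jn\cdots\jn t_r)$ be a simple inequation such that $\bar s=\sum_j\lambda_j\bar t_j$, where all $\lambda_j>0$ and $\sum_j\lambda_j=1$. If $\m{A}_n\not\models\eps$, then $\{1,\dots,r\}$ can be partitioned into $n+1$ blocks, over each of which the $\lambda_j$ sum to $1/(n+1)$.
\end{lemma}
\begin{proof}
There are an evaluation $\sigma$ of terms in $\m{P}_n$ and a vector $c\in\N^n$ such that $c+\sigma(t_j)\subseteq V$ for all $j$, but $c+\sigma(s)\not\subseteq V$. As the $\lambda_j$ are positive, a variable occurs in $s$ if and only if it occurs in some $t_j$. Call such a variable $x$ \emph{large} if $|\sigma(x)|\ge2$. By Lemma~\ref{l:simplex}(i), each $t_j$ contains at most one occurrence of a large variable.

Suppose that some $x$ is large. Then $1\le\bar s(x)=\sum_j\lambda_j\bar t_j(x)$ and $\bar t_j(x)\le1$ for all $j$. So $x$ occurs exactly once in $s$ and in each $t_j$, and no other variable is large. Hence there are vectors $d_j$ with
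\[
c+\sigma(t_j)=d_j+\sigma(x)\qquad\text{and}\qquad c+\sigma(s)=\sum_j\lambda_jd_j+\sigma(x).
\]
By Lemma~\ref{l:simplex}(i), the $d_j$ coincide. So $c+\sigma(s)\subseteq V$, a contradiction.

Thus no variable is large, and we can write $c+\sigma(t_j)=\{u_j\}$ with $u_j\in V$, and $c+\sigma(s)=\{\sum_j\lambda_ju_j\}$. By Lemma~\ref{l:simplex}(ii), $\sum_j\lambda_ju_j=\one$. Barycentric coordinates are unique, so the sets $\{j\mid u_j=v_i\}$, for $0\le i\le n$, form the required partition.
\end{proof}

\begin{proposition}\label{p:An}
Let $k,m,n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k<n$, then $\m{A}_n\models\Eq_k(\Zm)$.
\item $\m{A}_n\not\models\eta_n$, but $\m{A}_n\models\eta_m$ whenever $n+1$ does not divide $m+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), it suffices by Remark~\ref{r:basic} to consider a simple inequation $s\le t_1\jn\cdots\jn t_r$ in at most $k$ variables such that $\bar s$ is in the convex hull of the $\bar t_j$. By Carath\'eodory's theorem, $\bar s$ is a convex combination, with positive coefficients, of at most $k+1\le n$ of the $\bar t_j$. Lemma~\ref{l:blocks} shows that $\m{A}_n$ satisfies the inequation with only these joinands, and hence also the original one.

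For (ii), the assignment $x_i\mapsto\{\delta_i\}$ sends the two sides of $\eta_n$ to $\{\one\}$ and $V$, and $0\in\rho(V)\setminus\rho(\{\one\})$. The second claim follows from Lemma~\ref{l:blocks}, which applies to $\eta_m$ with all coefficients equal to $1/(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
For a set $P$ of primes greater than $k+1$, let $\cls{W}_P$ be the variety generated by $\cls{K}\cup\{\m{A}_{p-1}\mid p\in P\}$. It satisfies $\Eq_k(\cls{K})$, by Remark~\ref{r:basic}(iii) and Proposition~\ref{p:An}(i). For any prime $q>k+1$, Lemma~\ref{l:eta} and Proposition~\ref{p:An}(ii) show that $\cls{W}_P\models\eta_{q-1}$ if and only if $q\notin P$. So the varieties $\cls{W}_P$ are pairwise distinct. If $\Eq_k(\cls{K})$ were a basis, each of them would be the variety generated by $\cls{K}$.
\end{proof}

The same proof applies to any class $\cls{K}$ of idempotent semirings with $\Eq(\cls{ISF})\subseteq\Eq(\cls{K})\subseteq\Eq(\Zm)$. So no variety in this interval has finite axiomatic rank.

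\section{The relative finite basis problem}\label{s:relative}

The algebras $\m{A}_n$ do not satisfy $\Eq(\cls{ISF})$, so Theorem~\ref{t:relative} requires different models. They will be finite totally ordered commutative monoids. Such monoids are distributive $\ell$-monoids, and we can use the following result.

\begin{theorem}[{\cite[Theorem~2.9]{CGMS22}}]\label{t:dlm}
An $\lang_d$-equation holds in all $\ell$-groups if and only if it holds in all distributive $\ell$-monoids.
\end{theorem}

We also need equations that hold in every proper variety of $\ell$-groups. A \emph{value} in an $\ell$-group is a convex $\ell$-subgroup that is maximal with respect to omitting some given element. Its \emph{cover} is the least convex $\ell$-subgroup properly containing it. An $\ell$-group is \emph{normal-valued} if each value is normal in its cover. For these notions and the basic facts about them, see~\cite{AF88}.

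\begin{theorem}[Wolfenstein~\cite{Wol68}, Holland~\cite{Hol76}]\label{t:holland}
The normal-valued $\ell$-groups form a proper subvariety of $\cls{LG}$ that contains every proper subvariety of $\cls{LG}$.
\end{theorem}

The next lemma transfers strict inequalities from the real numbers to this variety. It is also the main tool of Section~\ref{s:lattice}.

\begin{lemma}\label{l:transfer}
Let $s,t$ be $\lang_\ell$-terms in $x_1,\dots,x_m$ such that, in the additive $\ell$-group of real numbers, $s(r)<t(r)$ for every non-zero $r\in\R^m$. Then every normal-valued $\ell$-group satisfies $s\le t$.
\end{lemma}
\begin{proof}
Let $g=(g_1,\dots,g_m)$ be a tuple in a normal-valued $\ell$-group, and let $\m{H}$ be the $\ell$-subgroup it generates, which is again normal-valued. Put $h:=t(g)s(g)^{-1}$, $h^+:=h\jn\e$, and $h^-:=h^{-1}\jn\e$.

Suppose that $h^+$ lies in a proper convex $\ell$-subgroup of $\m{H}$. Since $\m{H}$ is finitely generated, $h^+$ then lies in a maximal such subgroup $M$. This is a value with cover $H$, so it is normal. The quotient $\m{H}/M$ has no proper non-trivial convex $\ell$-subgroup, so it is an Archimedean totally ordered group. H\"older's theorem now provides an $\ell$-group homomorphism $\varphi\colon\m{H}\to\R$ with kernel $M$. The tuple $\varphi(g)$ is non-zero, as $M\neq H$. So $\varphi(h)>0$ by assumption, contradicting $h^+\in M$.

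Hence $h^+$ generates $\m{H}$ as a convex $\ell$-subgroup, and $h^-\le(h^+)^j$ for some $j\ge1$. But $h^-\mt h^+=\e$ implies $h^-\mt(h^+)^j=\e$. So $h^-=\e$, that is, $s(g)\le t(g)$.
\end{proof}

Our monoids come from lattice simplices with an interior lattice point very close to a facet. Such simplices are familiar from the work of Zaks, Perles, and Wills~\cite{ZPW82}, but we need the point to have only small barycentric coordinates. Fix $k\ge1$ and put $N:=4(k+1)$.

\begin{lemma}\label{l:arith}
There are $n\ge2$, pairwise coprime positive integers $a_1,\dots,a_n$, and positive integers $b_1,\dots,b_n$ such that, with $Q:=a_1\cdots a_n$,
\[
\sum_{i=1}^n\frac{b_i}{a_i}=1-\frac1Q\qquad\text{and}\qquad\frac{b_i}{a_i}\le\frac1N\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Let $p_1<p_2<\cdots$ be the primes greater than $N$. Since $\sum_i1/p_i$ diverges, there is a least $m\ge1$ with $\theta:=1-\sum_{i\le m}1/p_i\le1/N$. By minimality, $\theta>0$. Write $\theta=c/P$ with $P:=p_1\cdots p_m$. As $c\equiv-P/p_i\pmod{p_i}$ for each $i\le m$, the integers $c$ and $P$ are coprime.

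Put $n:=m+1$, and $a_i:=p_i$, $b_i:=1$ for $i\le m$. Choose positive integers $a_n,b_n$ with $ca_n-Pb_n=1$. Then $a_n$ is coprime to $P$ and $b_n/a_n=\theta-1/Q$, as required.
\end{proof}

Fix such integers, and note that $Q\ge a_i\ge N\ge8$ for all $i$. Let $b:=(b_1,\dots,b_n)$ and $\beta_i:=b_i/a_i$. For $v\in\R^n$, put $\omega(v):=\sum_iv_i/a_i$ and $\|v\|:=\sum_i|v_i|/a_i$. Define
\[
F:=\{v\in\N^n\mid\omega(v)\le1\}\setminus\{b\},\qquad D:=\{g-f\mid g\in\N^n\setminus F,\ f\in F\}.
\]

\begin{lemma}\label{l:gap}
If $v\in\N^n$ and $|\omega(v)-1|<3/Q$, then $v=b$ or $v=a_i\delta_i$ for some $i$.
\end{lemma}
\begin{proof}
Write $\omega(v)=1-j/Q$ with $j\in\Z$ and $|j|\le2$. Then $\omega(v-jb)=1-j$ is an integer. Since the $a_i$ are pairwise coprime, it follows that $v_i\equiv jb_i\pmod{a_i}$ for all $i$.

If $j=0$, then each $v_i$ is a multiple of $a_i$, and $\omega(v)=1$ forces $v=a_i\delta_i$ for some $i$. If $j>0$, then $0<jb_i<a_i$, so $v_i\ge jb_i$ for all $i$. Hence $1-j/Q=\omega(v)\ge j-j/Q$, which gives $j=1$ and $v=b$. If $j<0$, then $v_i\ge a_i-2b_i\ge3a_i/4$ for all $i$. So $\omega(v)\ge3/2>1+2/Q$, which is impossible.
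\end{proof}

The next lemma is an analogue of the asummability conditions of threshold logic (see~\cite{TZ99}).

\begin{lemma}\label{l:asum}
The origin is not a convex combination of at most $k+1$ elements of $D$.
\end{lemma}
\begin{proof}
Call $d\in D$ \emph{ordinary} if it is not one of the vectors $b-a_i\delta_i$. Write such a vector as $d=g-f$ with $g\in\N^n\setminus F$ and $f\in F$. By Lemma~\ref{l:gap}, either $\omega(g)\ge1+3/Q$, or $g=b$ and $\omega(f)\le1-3/Q$. In both cases $\omega(d)\ge2/Q$, and therefore
\begin{equation}\label{e:norm}
\|d\|\le\omega(g)+\omega(f)\le\omega(d)+2\le(1+Q)\,\omega(d).
\end{equation}

Suppose that the origin is a convex combination of at most $k+1$ elements of $D$, with positive coefficients. Since $\omega$ is positive on ordinary vectors, not all these elements are ordinary. After rescaling, we obtain
\[
w:=\sum_{i\in I}\lambda_i(a_i\delta_i-b)=\sum_j\mu_jd_j,
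\]
where $|I|\le k+1$, all coefficients are positive, $\sum_{i\in I}\lambda_i=1$, and the $d_j$ are ordinary. The first expression gives $\omega(w)=1/Q$, so the second expression and~\eqref{e:norm} give $\|w\|\le1+1/Q$. On the other hand,
\[
\|w\|=\sum_{i\in I}|\lambda_i-\beta_i|+\sum_{i\notin I}\beta_i\ \ge\ 2-\frac1Q-2\sum_{i\in I}\beta_i\ \ge\ \frac32-\frac1Q.
\]
These bounds contradict $Q\ge8$.
\end{proof}

Define a preorder on $\N^n$ by
\[
u\preceq v\quad:\Longleftrightarrow\quad\text{for all }c\in\N^n,\ v+c\in F\text{ implies }u+c\in F.
\]
It is compatible with addition, and $u\not\preceq v$ implies $u-v\in D$. By Lemma~\ref{l:asum}, $D$ cannot contain both $u-v$ and $v-u$, so the preorder is total. Identifying $u$ and $v$ whenever $u\preceq v\preceq u$ therefore produces a totally ordered commutative monoid $\m{M}(k)$. All vectors $v$ with $\omega(v)>1$ represent its greatest element; in particular, it is finite. We pair $\m{M}(k)$ with the simple inequation
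\[
\zeta(k):\qquad x_1^{b_1}\cdots x_n^{b_n}\le\e\jn x_1^{a_1}\jn\cdots\jn x_n^{a_n}.
\]

\begin{proposition}\label{p:Mk}
The inequation $\zeta(k)$ holds in all normal-valued $\ell$-groups and fails in $\m{M}(k)$. Moreover, $\m{M}(k)\models\Eq_k(\Zm^d)$.
\end{proposition}
\begin{proof}
For non-zero $r\in\R^n$, the number $\sum_ib_ir_i$ is a convex combination of $0,a_1r_1,\dots,a_nr_n$ with the positive coefficients $1/Q,\beta_1,\dots,\beta_n$. These numbers are not all equal, so $\sum_ib_ir_i$ is strictly less than their maximum. Lemma~\ref{l:transfer} gives the first claim.

Next, $0$ and all the $a_i\delta_i$ belong to $F$, while $b$ does not. So $[b]$ is strictly greater than $[0]$ and all the $[a_i\delta_i]$ in the chain $\m{M}(k)$, and the assignment $x_i\mapsto[\delta_i]$ falsifies $\zeta(k)$.

Over distributive $\ell$-monoids, an $\lang_d$-equation in $x_1,\dots,x_k$ is equivalent to finitely many inequations $s_1\mt\cdots\mt s_q\le t_1\jn\cdots\jn t_r$ with $\lang_m$-terms $s_i,t_j$ in these variables. Suppose that such an inequation fails in $\m{M}(k)$ under $x_l\mapsto[u_l]$. Let $\varphi$ be the evaluation of $\lang_m$-terms in $\N^n$ with $\varphi(x_l)=u_l$. Then $\varphi(s_i)\not\preceq\varphi(t_j)$ for all $i,j$. So the vectors $\varphi(s_i)-\varphi(t_j)$ belong to $D$. They also lie in the span of $u_1,\dots,u_k$, which has dimension at most $k$. By Carath\'eodory's theorem and Lemma~\ref{l:asum}, their convex hull does not contain the origin. Hence some linear form $h$ with integer coefficients is positive on all of them, and the assignment $x_l\mapsto h(u_l)$ falsifies the inequation in $\Zm^d$.
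\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:relative}]
Suppose that $\cls{K}^\ell$ does not generate $\cls{LG}$, as is certainly the case under the hypothesis of (a). By Theorem~\ref{t:holland}, its members are normal-valued. So, by Proposition~\ref{p:Mk} and Remark~\ref{r:basic}(iii), for every $k$,
\begin{equation}\label{e:rel}
\cls{K}\models\zeta(k),\qquad\m{M}(k)\not\models\zeta(k),\qquad\m{M}(k)\models\Eq_k(\cls{K}^d).
\end{equation}
Thus $\cls{K}^d$ does not have finite axiomatic rank. If, on the other hand, $\cls{K}^\ell$ generates $\cls{LG}$, then the axioms of distributive $\ell$-monoids are a finite basis for $\cls{K}^d$, by Theorem~\ref{t:dlm}. This proves (b).

For (a), write $Q(k)$ for the integer $Q$ associated with $k$, and note that $Q(k)>k$. Put $k_1:=k$ and $k_{j+1}:=Q(k_j)$. We claim that $\m{M}(k_j)\models\zeta(k_i)$ whenever $i\neq j$.

If $i<j$, then $\zeta(k_i)$ has at most $Q(k_i)\le k_j$ variables, and the claim follows from~\eqref{e:rel}. If $i>j$, then each exponent $a$ on the right of $\zeta(k_i)$ exceeds $k_i\ge Q(k_j)$. In the construction of $\m{M}(k_j)$, we then have $\omega(au)>1$ for every non-zero vector $u$ of natural numbers. So, under any assignment, either all variables take the value $[0]$ or the right side of $\zeta(k_i)$ is the greatest element. This proves the claim.

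For a set $J$ of positive integers, let $\cls{W}_J$ be the variety generated by $\cls{K}$ and the semiring reducts of the $\m{M}(k_j)$ with $j\in J$. It satisfies $\Eq_k(\cls{K})$ by~\eqref{e:rel}, and $\Eq(\cls{ISF})$ by Theorem~\ref{t:dlm}. Moreover, $\cls{W}_J\models\zeta(k_i)$ if and only if $i\notin J$, so these varieties are pairwise distinct.
\end{proof}

\section{The lattice of equational theories}\label{s:lattice}

We now translate an arbitrary $\lang_\ell$-equation $\eps$ into a single $\lang_s$-inequation $\eps^\circ$. The idea is to introduce variables for the intermediate steps in the evaluation of $\eps$, and to use Lemma~\ref{l:transfer} to absorb the errors that arise when these variables take incorrect values.

In $\ell$-groups, $s\eq s'$ is equivalent to $\e\le s^{-1}s'\mt s'^{-1}s$, and each subterm $u\mt v$ can be replaced by $(u^{-1}\jn v^{-1})^{-1}$. At a linear cost in size, we may therefore assume that $\eps$ is $\e\le t$, where $t$ does not contain $\mt$.

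Let $u$ be an $\lang_\ell$-term without $\mt$, and let $y,z$ be distinct variables not occurring in $u$. We define a list $\Gamma(u;y,z)$ of $\lang_s$-equations recursively as follows, where $x$ is a variable, and $z_1,z_2$ are \emph{auxiliary} variables, chosen to be new at each step:
\begin{align*}
\Gamma(\e;y,z)&:=(y\eq z),\\
\Gamma(x;y,z)&:=(yx\eq z),\\
\Gamma(vw;y,z)&:=\bigl(\Gamma(v;y,z_1),\ \Gamma(w;z_1,z)\bigr),\\
\Gamma(v\jn w;y,z)&:=\bigl(\Gamma(v;y,z_1),\ \Gamma(w;y,z_2),\ z_1\jn z_2\eq z\bigr),\\
\Gamma(v^{-1};y,z)&:=\Gamma(v;z,y).
\end{align*}
Its length $h(u)$ is at most the size of $u$. Below, when an assignment is given, we do not distinguish between terms and their values.

\begin{lemma}\label{l:gamma}
Let $\m{G}$ be any $\ell$-group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any assignment in $\m{G}$ to $y$, $z$, and the variables of $u$ such that $yu=z$ extends to a solution of $\Gamma(u;y,z)$.
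\item Let $d\in G$ with $d\ge\e$. If an assignment satisfies $d^{-1}\le pq^{-1}\le d$ for each equation $p\eq q$ of $\Gamma(u;y,z)$, then $d^{-h(u)}\le yuz^{-1}\le d^{h(u)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are proved by induction on $u$, and the base cases are immediate. For (i), set $z_1:=yv$ for a product, set $z_1:=yv$ and $z_2:=yw$ for a join, and note for an inverse that $yv^{-1}=z$ is equivalent to $zv=y$.

For (ii), products and inverses are handled by the identities
\[
yvwz^{-1}=(yvz_1^{-1})(z_1wz^{-1})\qquad\text{and}\qquad yv^{-1}z^{-1}=(zvy^{-1})^{-1}.
\]
For a join, let $j:=h(v)+h(w)$. The induction hypothesis gives $d^{-j}z_1\le yv\le d^jz_1$ and $d^{-j}z_2\le yw\le d^jz_2$. So
\[
d^{-j}(z_1\jn z_2)\le y(v\jn w)\le d^j(z_1\jn z_2),
\]
and it remains to use $d^{-1}z\le z_1\jn z_2\le dz$.
\end{proof}

As usual, $|x|$ stands for $x\jn x^{-1}$.

\begin{lemma}\label{l:absorb}
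For each $m\ge1$, every normal-valued $\ell$-group satisfies
\[
(x_1\cdots x_m)^{m+1}\bigl(|x_1|\jn\cdots\jn|x_m|\bigr)^m\le\e\jn(x_1\jn\cdots\jn x_m)^{(m+1)^2}.
\]
\end{lemma}
\begin{proof}
Let $r\in\R^m$ be non-zero, and put $\alpha:=\max(0,r_1,\dots,r_m)$ and $\nu:=\max(0,-r_1,\dots,-r_m)$. Then $\alpha+\nu>0$, $\sum_jr_j\le m\alpha-\nu$, and $\max_j|r_j|\le\alpha+\nu$. The value of the right side at $r$ is $(m+1)^2\alpha$, and the value of the left side is at most
\[
(m+1)(m\alpha-\nu)+m(\alpha+\nu)=(m+1)^2\alpha-(\alpha+\nu).
\]
So Lemma~\ref{l:transfer} applies.
\end{proof}

Now let $p_1\eq q_1,\dots,p_h\eq q_h$ be the list $\Gamma(t;y,z)$, and let $w_1,\dots,w_h$ be further new variables. Put $m:=2h$, $c_{2i-1}:=p_iw_i$, and $c_{2i}:=q_iw_i$, and define
\[
\eps^\circ:\qquad(c_1\cdots c_m)^{m+1}y\le z\jn(c_1\jn\cdots\jn c_m)^{(m+1)^2}z.
\]
This is an $\lang_s$-inequation in which $\e$ does not occur. Written out in full, it has $O(m^3)$ symbols, and it can be computed from $\eps$ in polynomial time.

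\begin{proposition}\label{p:elim}
Let $\eps$ be an $\lang_\ell$-equation and $\m{G}$ an $\ell$-group. If $\m{G}$ is normal-valued or $\cls{LG}\not\models\eps$, then
\[
\m{G}\models\eps\iff\m{G}\models\eps^\circ.
\]
\end{proposition}
\begin{proof}
Suppose that $\m{G}\models\eps^\circ$, and consider any assignment to the variables of $t$. Set $y:=\e$ and $z:=t$, extend this to a solution of $\Gamma(t;y,z)$ by Lemma~\ref{l:gamma}(i), and set $w_i:=q_i^{-1}$. Then every $c_j$ has the value $\e$, and $\eps^\circ$ yields $\e\le t$.

Conversely, suppose that $\m{G}\models\eps$. If $\cls{LG}\not\models\eps$, then $\m{G}$ generates a proper subvariety of $\cls{LG}$. So, by Theorem~\ref{t:holland}, $\m{G}$ is normal-valued under either hypothesis. Consider any assignment to the variables of $\eps^\circ$, and let $d:=|c_1|\jn\cdots\jn|c_m|\ge\e$. Since $p_iq_i^{-1}=c_{2i-1}c_{2i}^{-1}$, we have $d^{-2}\le p_iq_i^{-1}\le d^2$ for all $i$. Lemma~\ref{l:gamma}(ii), applied to $d^2$, gives $yt\le d^mz$. As $\e\le t$, it follows that $y\le d^mz$. Hence, by Lemma~\ref{l:absorb},
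\[
(c_1\cdots c_m)^{m+1}y\le(c_1\cdots c_m)^{m+1}d^mz\le\bigl(\e\jn(c_1\jn\cdots\jn c_m)^{(m+1)^2}\bigr)z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lattice}]
Let $\cls{V}$ be a variety of $\ell$-groups. It is defined relative to $\cls{LG}$ by the equations $\eps\in\Eq(\cls{V})\setminus\Eq(\cls{LG})$ and so, by Proposition~\ref{p:elim}, by the corresponding $\lang_s$-equations $\eps^\circ$. Let $T(\cls{V})$ be the set of all $\lang_s$-equations satisfied by $\cls{V}$. Then $\cls{V}$ consists exactly of the $\ell$-groups satisfying $T(\cls{V})$. Therefore $\cls{V}\subseteq\cls{W}$ if and only if $T(\cls{W})\subseteq T(\cls{V})$, for all varieties $\cls{V},\cls{W}$ of $\ell$-groups. Finally, any $\cls{K}\subseteq\cls{ISF}$ satisfies $\Eq(\cls{K})=T(\cls{V})$, where $\cls{V}$ is the variety generated by $\cls{K}^\ell$.
\end{proof}

Every order-theoretic fact about the lattice of varieties of $\ell$-groups now transfers to idempotent semifields. For example, that lattice is distributive and has the cardinality of the continuum (see~\cite{AF88}). Together with Theorem~\ref{t:holland}, this gives:

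\begin{corollary}
The equational theories of classes of idempotent semifields form a distributive lattice of the cardinality of the continuum. Each of them other than $\Eq(\cls{ISF})$ contains the theory of the semiring reducts of the normal-valued $\ell$-groups, which is strictly larger than $\Eq(\cls{ISF})$.
\end{corollary}

\begin{remark}
Let $\cls{V}$ be a finitely based variety of $\ell$-groups that is proper and non-trivial. By Proposition~\ref{p:elim}, finitely many equations single out the semiring reducts of $\cls{V}$ within the \emph{class} $\cls{ISF}$. By Theorem~\ref{t:relative}, no set of equations in a bounded number of variables axiomatizes their theory within the \emph{variety} generated by $\cls{ISF}$.
\end{remark}

\section{The complexity of the equational theories}\label{s:complexity}

We rely on two known results. The theory $\Eq(\cls{LG})$ is co-NP-complete~\cite[Theorem~8.3]{GM16}. So is $\Eq(\cls{ISF})$, even when restricted to simple inequations~\cite[Section~4]{MS25}. To reduce the number of variables, we use a wreath product encoding in the spirit of the embeddings into two-generator groups of Neumann and Neumann~\cite{NN59}.

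\begin{lemma}\label{l:two}
Let $\eps$ be an $\lang_s$-equation in $x_1,\dots,x_n$, and let $\eps'$ result from substituting $x^iyx^{n-i}$ for each $x_i$. Then $\cls{ISF}\models\eps$ if and only if $\cls{ISF}\models\eps'$.
\end{lemma}
\begin{proof}
Validity is preserved by substitution. For the converse, suppose that $\eps$ fails in an $\ell$-group $\m{G}$ under $x_i\mapsto g_i$. Let $\m{W}$ be the semidirect product of $\m{G}^\Z$ with an infinite cyclic group generated by $a$, where $(afa^{-1})(i)=f(i+1)$. Declare $fa^j\ge\e$ if $j>0$, or if $j=0$ and $f\ge\e$ in $\m{G}^\Z$. Then $\m{W}$ is an $\ell$-group with $\m{G}^\Z$ as an $\ell$-subgroup.

Choose $f\in G^\Z$ with $f(i)=g_i$ for $1\le i\le n$, and assign $a$ to $x$ and $fa^{-n}$ to $y$. The term $x^iyx^{n-i}$ takes the value $a^ifa^{-i}\in G^\Z$, whose coordinate at $0$ is $g_i$. Projection onto this coordinate is a homomorphism from $\m{G}^\Z$ to $\m{G}$, so $\eps'$ fails in $\m{W}$.
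\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complexity}]
If $\cls{K}^\ell$ generates $\cls{LG}$, then both theories in (a) are co-NP-complete, and hence equivalent. Otherwise, the members of $\cls{K}^\ell$ are normal-valued, and $\eps\mapsto\eps^\circ$ is a polynomial-time reduction of $\Eq(\cls{K}^\ell)$ to $\Eq(\cls{K})$, by Proposition~\ref{p:elim}. The identity map on $\lang_s$-equations is a reduction in the other direction.

To see that $\Eq(\cls{K}^\ell)$ is co-NP-hard, we recall the standard argument for distributive lattices (cf.~\cite{HRB87}). A non-trivial $\ell$-group is a non-trivial distributive lattice, so it satisfies the same lattice equations as the two-element lattice. Given a propositional formula $\psi$ in disjunctive normal form with variables $x_1,\dots,x_n$, let $\psi'$ be the lattice term obtained by replacing each $\neg x_i$ with a new variable $x_i'$. Then $\psi$ is a tautology if and only if the two-element lattice satisfies $\bigwedge_i(x_i\jn x_i')\le\psi'$.

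Part (b) follows from Lemma~\ref{l:two}, since $\eps'$ is computable from $\eps$ in polynomial time.
\end{proof}

Note that $\eps'$ is simple whenever $\eps$ is, so validity in $\cls{ISF}$ is co-NP-hard already for simple inequations in two variables. This has a consequence for \emph{right orders}, that is, total orders that are preserved by multiplication on the right. The following result was obtained in~\cite{MS25} for the free monoid of countably infinite rank.

\begin{corollary}\label{c:orders}
Let $X$ be a finite set with at least two elements. Given words $s_1,t_1,\dots,s_n,t_n$ over $X$, it is NP-complete to decide whether some right order on the free monoid over $X$ satisfies $s_1<t_1,\dots,s_n<t_n$.
\end{corollary}
\begin{proof}
Each right order on the free monoid over $X$ extends to one on the free group over $X$~\cite[Corollary~3.4]{CGMS22}. Elements $g_1,\dots,g_n$ of this free group are all strictly positive in some right order if and only if $\cls{LG}\not\models\e\le g_1\jn\cdots\jn g_n$~\cite[Theorem~2]{CM19}. So the required order exists if and only if
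\[
\cls{LG}\not\models\e\le t_1s_1^{-1}\jn\cdots\jn t_ns_n^{-1}.
\]
Hence the problem is in NP. When $s_1=\cdots=s_n=s$, the condition says that the simple inequation $s\le t_1\jn\cdots\jn t_n$ fails in $\cls{ISF}$, and deciding this is NP-hard for two variables.
\end{proof}

\section{Related structures}\label{s:related}

We close with the two other signatures for idempotent semifields considered in~\cite[Section~5]{MS25}.

Suppose first that $\e$ is dropped. Multiply both sides of $\eta_n$ or $\zeta(k)$ on the left by a new variable, distribute, and delete $\e$. The result is an $\e$-free inequation that is equivalent to the original one in every idempotent semiring. Since $\eps^\circ$ is already $\e$-free, the proofs of Theorems~\ref{t:rank}, \ref{t:relative}(a), and~\ref{t:lattice} apply to $\e$-free reducts. So does the proof of Theorem~\ref{t:complexity}(a), because the theory of the $\e$-free reducts of $\cls{ISF}$ is co-NP-complete~\cite[Section~5]{MS25}.

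Suppose next that a constant $0$ is added. For an idempotent semiring $\m{S}$, let $\m{S}_0$ be obtained by adjoining a least element $0$ that is absorbing for multiplication. For $\cls{K}\subseteq\cls{ISF}$, put $\cls{K}_0:=\{\m{S}_0\mid\m{S}\in\cls{K}\}$. Every class of idempotent semifields with zero is of this form.

\begin{corollary}
Let $\cls{K}$ be a non-trivial class of idempotent semifields. Then $\cls{K}_0$ does not have finite axiomatic rank, and $\Eq(\cls{K}_0)$ is co-NP-hard and determines the variety generated by $\cls{K}^\ell$.
\end{corollary}
\begin{proof}
Let $n>k$, and consider an equation in $\Eq_k(\cls{K}_0)$ and an assignment in $(\m{A}_n)_0$. Substitute $0$ for the variables with value $0$, and simplify each side to $0$ or to an $\lang_s$-term. The resulting equation holds in $(\Zm)_0$, so it is either $0\eq0$ or a member of $\Eq_k(\Zm)$. By Proposition~\ref{p:An}(i), it holds under the given assignment. Thus $(\m{A}_n)_0\models\Eq_k(\cls{K}_0)$. However, $\eta_n$ fails in $(\m{A}_n)_0$, while it holds in $\cls{K}_0$ because all its variables occur on its left side. This proves the first claim.

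If $\pi$ is the product of the variables of an $\lang_s$-equation $s\eq t$, then $\cls{K}\models s\eq t$ if and only if $\cls{K}_0\models\pi s\eq\pi t$. The remaining claims therefore follow from Theorems~\ref{t:complexity}(a) and~\ref{t:lattice}.
\end{proof}

\end{document}
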